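\documentclass[twoside]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem{notation}[theorem]{\sc Notation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{example}[theorem]{\sc Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\GK}{\operatorname{GKdim}}

\begin{document}
\title{The uncertainty principle for Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16T05; Secondary 18M05, 16P90}
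\keywords{Hopf algebras, uncertainty principle, coideals, weakly finite algebras, finite tensor categories}

\begin{abstract}
For a nonzero element $a$ of a finite-dimensional Hopf algebra $H$, let $t_a$ be the rank of the tensor $\Delta(a)$. The uncertainty inequality $\dim H\le t_a\dim(aH)$ is known when $H$ or $H^*$ is pointed, and for Kac algebras. We prove it for every $H$, over every field, and we determine when equality holds. It follows from an inequality for the coideals of any weakly finite Hopf algebra. We also prove an uncertainty principle for arbitrary finite tensor categories.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a finite abelian group and let $a$ be a nonzero complex function on $G$. The uncertainty principle of Donoho and Stark \cite{DS} says that the sizes of the supports of $a$ and of its Fourier transform have product at least $|G|$. In the group algebra $H=\mathbb{C}G$, the first size is the rank $t_a$ of the tensor $\Delta(a)$ and the second is the dimension of $aH$. The principle thus reads
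\begin{equation}\label{eq:UP}
\dim H\le t_a\dim(aH)\qquad(0\ne a\in H),
\end{equation}
and in this form it makes sense for every finite-dimensional Hopf algebra.

The inequality \eqref{eq:UP} was proved for the complex group algebra of any finite group by Meshulam \cite{Me}; for group algebras over any field see \cite{EKL}. Koppinen \cite{Ko} proved it whenever $H$ or $H^*$ is pointed. In the operator algebraic setting it holds for Kac algebras, by work of Crann and Kalantar \cite{CK} and of Liu and Wu \cite{LW}, and the latter authors describe the case of equality. Jiang, Liu and Wu \cite{JLW} established a version for subfactor planar algebras. These results rest either on a triangular structure or on positivity, and a general Hopf algebra offers neither.

Recently Zhao and Zhou \cite[Theorem 3.2]{ZZ} obtained an estimate of a more general kind. If $H$ has injective antipode and finite left Goldie dimension $g$, then
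\[
\dim W\le g\,t_a\dim(aW)
\]
for every finite-dimensional right coideal $W$ and every $a\neq0$. They remove the factor $g$ when $H$ is commutative. For a finite-dimensional Hopf algebra over an algebraically closed field, $g$ is the sum of the dimensions of the simple modules. To the best of our knowledge, it has remained open whether \eqref{eq:UP} holds in general.

Our main result, Theorem \ref{thm:main}, removes the factor $g$ for every weakly finite Hopf algebra. This class contains all Hopf algebras of finite Goldie dimension. In particular \eqref{eq:UP} always holds (Corollary \ref{cor:UP}). The finiteness hypothesis cannot simply be omitted (Remark \ref{rem:counter}). In Theorem \ref{thm:equality} we show that equality holds in \eqref{eq:UP} exactly when $a$ is an eigenvector for a right coideal subalgebra of dimension $t_a$. Finally, Theorem \ref{thm:cat} gives an uncertainty principle for finite tensor categories which requires neither unitarity nor semisimplicity.

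The method is to show that a subspace which violates the inequality as badly as possible is a coideal. That such extremal subspaces are canonical is the familiar principle behind the Harder--Narasimhan filtration. Bartholdi \cite{Ba} has recently used extremal subspaces of this kind to pass from F{\o}lner subspaces to F{\o}lner subcoalgebras. The point here is that they are also preserved by symmetries with noncommutative coefficients (Proposition \ref{pro:key}). We deduce this from the theorem on noncommutative rank \cite{FR,IQS}. The symmetry to which we apply it is the isomorphism underlying the structure theorem for Hopf modules \cite{LS}, a variant of which is also the tool of \cite{ZZ}.

\section{Preliminaries}

We collect here the facts on Hopf algebras and on spaces of linear maps on which the proofs depend.

\begin{notation}
We work over a field $\Bbbk$, to which $\otimes$, $\Hom$ and $\dim$ refer. For a Hopf algebra $H$ with antipode $S$ we write $\Delta(h)=h_1\otimes h_2$, summation understood. For subspaces $E,W\subseteq H$, the span of the products $ew$ is denoted by $EW$.
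\end{notation}

\subsection{Coideals of a weakly finite Hopf algebra}

An algebra $R$ is \emph{weakly finite} if $XY=1$ implies $YX=1$ in every matrix algebra $M_n(R)$. Equivalently, every split injection between free $R$-modules of the same finite rank is bijective. The condition passes to $R^{\mathrm{op}}$. It also passes to $R\otimes\overline{\Bbbk}$, because $R\otimes\Bbbk'$ embeds in a matrix algebra over $R$ when $\Bbbk'/\Bbbk$ is finite.

Commutative algebras are weakly finite. So are algebras of finite Goldie dimension, since $R^n\cong R^n\oplus Q$ then forces $Q=0$. This covers finite-dimensional and noetherian algebras.

A \emph{right coideal} of $H$ is a subspace $V$ with $\Delta(V)\subseteq V\otimes H$. The product of two right coideals is a right coideal. The left tensorands of $\Delta(a)$ span the right coideal generated by $a$, whose dimension is therefore $t_a$. The map
\[
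\Theta:H\otimes H\to H\otimes H,\qquad \Theta(x\otimes h):=x_1\otimes x_2h,
\]
is right $H$-linear for the action on the second factor, and has inverse $x\otimes h\mapsto x_1\otimes S(x_2)h$. It restricts to an automorphism of $V\otimes H$ for every right coideal $V$. Moreover
\begin{equation}\label{eq:theta}
\Theta(x\otimes h)(w\otimes1)=\Theta\bigl(xw_1\otimes S(w_2)h\bigr),\qquad\text{for all }x,h,w\in H.
\end{equation}

We shall use two results of Skryabin.

\begin{theorem}\label{thm:Sk}
Let $H$ be a Hopf algebra.
\begin{enumerate}
\item[$(a)$] \cite[Theorem A]{Sk06} If $H$ is weakly finite, then $S$ is injective.
\item[$(b)$] \cite[Theorem 6.1]{Sk07} Let $H$ be finite-dimensional, let $B$ be a right coideal subalgebra and let $V$ be a right coideal. If $BV\subseteq V$ (resp. $VB\subseteq V$), then $V$ is a free left (resp. right) $B$-module.
\end{enumerate}
\end{theorem}

Applied to $H^{\mathrm{cop}}$, part $(b)$ gives the same statement for left coideals.

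\begin{lemma}\label{lem:faithful}
Let $V$ be a nonzero right coideal of $H$. Then $\varepsilon(V)\neq0$ and $VH=H$. If $H$ is weakly finite and $Vz=0$, then $z=0$.
\end{lemma}

\begin{proof}
From $v=\varepsilon(v_1)v_2$ we get $\varepsilon(V)\ne0$. Choose $v\in V$ with $\varepsilon(v)=1$. Then $1=v_1S(v_2)\in VH$. If $Vz=0$, then $S(z)=S(z)S(v_1)v_2=S(v_1z)v_2=0$, and Theorem \ref{thm:Sk}$(a)$ applies.
\end{proof}

\subsection{Spaces of linear maps}

Let $U,U'$ be finite-dimensional vector spaces and let $\B\subseteq\Hom(U,U')$ be a subspace. For a subspace $E\subseteq U$ and a rational number $s>0$, set
\[
\B E:=\sum_{b\in\B}b(E),\qquad \varphi_s(E):=s\dim E-\dim\B E.
\]
Since $\B(E+E')=\B E+\B E'$ and $\B(E\cap E')\subseteq\B E\cap\B E'$, we have
\begin{equation}\label{eq:super}
\varphi_s(E+E')+\varphi_s(E\cap E')\ge\varphi_s(E)+\varphi_s(E').
\end{equation}
Hence the subspaces on which $\varphi_s$ attains its maximum are closed under sums and intersections.

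\begin{definition}
The \emph{$s$-destabilizing subspace} of $\B$ is the smallest subspace $E_s\subseteq U$ on which $\varphi_s$ attains its maximum.
\end{definition}

The following is the theorem on noncommutative rank, see \cite{FR} and \cite[Theorem 1.5]{IQS}. It is usually stated for square matrices, and one reduces to that case by adding zero rows or columns.

\begin{theorem}\label{thm:ncrank}
Let $\Bbbk$ be infinite and let $c:=\max_E(\dim E-\dim\B E)$. Then there are an integer $d\ge1$ and a map $M\in\B\otimes M_d(\Bbbk)\subseteq\Hom(U^d,U'^{\,d})$ such that $\dim\ker M=dc$.
\end{theorem}

\begin{lemma}\label{lem:certificate}
Let $\Bbbk$ be infinite. There are positive integers $p,q$ with $s=p/q$ and a map $M\in\B\otimes\Hom(\Bbbk^p,\Bbbk^q)\subseteq\Hom(U^p,U'^{\,q})$ such that $\dim\ker M=q\,\varphi_s(E_s)$.
\end{lemma}

\begin{proof}
Write $s=p_0/q_0$ and set $\B':=\B\otimes\Hom(\Bbbk^{p_0},\Bbbk^{q_0})$. Let $X\subseteq U^{p_0}$ be a subspace and let $E\subseteq U$ be spanned by the coordinates of its elements. Then $X\subseteq E^{p_0}$ and $\B'X=(\B E)^{q_0}$. Thus the maximum of $\dim X-\dim\B'X$ is $q_0\varphi_s(E_s)$. Apply Theorem \ref{thm:ncrank} to $\B'$ and take $p=dp_0$, $q=dq_0$.
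\end{proof}

\section{The uncertainty inequality}

The aim of this section is Theorem \ref{thm:main}. We begin by showing that a destabilizing subspace stays unique when the scalars are extended to a weakly finite algebra.

\begin{proposition}\label{pro:key}
Let $\Bbbk$ be infinite, let $R\neq0$ be a weakly finite algebra, and let $E_s$ be the $s$-destabilizing subspace of $\B\subseteq\Hom(U,U')$. Let $\widetilde E\subseteq U\otimes R$ and $\widetilde F\subseteq U'\otimes R$ be free right $R$-submodules of ranks $\dim E_s$ and $\dim\B E_s$ respectively. Assume that $\widetilde E$ is a direct summand of $U\otimes R$ and that
\[
(b\otimes R)(\widetilde E)\subseteq\widetilde F,\qquad\text{for all }b\in\B.
\]
Then $\widetilde E=E_s\otimes R$.
\end{proposition}

\begin{proof}
Take $p,q,M$ as in Lemma \ref{lem:certificate} and set $N:=\ker M$, so that
\begin{equation}\label{eq:ranks}
p\dim E_s=q\dim\B E_s+\dim N.
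\end{equation}
Choose a linear projection $\pi:U^p\to N$. The map $(M,\pi):U^p\to U'^{\,q}\oplus N$ is injective, so it has a linear left inverse. After tensoring with $R$, it restricts to a map
\[
\widetilde E^{\,p}\longrightarrow\widetilde F^{\,q}\oplus(N\otimes R).
\]
This restriction is a split injection, because $\widetilde E^{\,p}$ is a direct summand of $U^p\otimes R$. By \eqref{eq:ranks} its source and target are free of the same rank. Hence it is bijective, and in particular
\begin{equation}\label{eq:onto}
(M\otimes R)(\widetilde E^{\,p})=\widetilde F^{\,q}\qquad\text{and}\qquad N\otimes R\subseteq\widetilde E^{\,p}.
\end{equation}
For the inclusion, let $x\in N\otimes R$ and let $y\in\widetilde E^{\,p}$ be the preimage of $(0,x)$. Then $y\in\ker(M\otimes R)=N\otimes R$, so $y=(\pi\otimes R)(y)=x$.

Now consider the vector spaces
\[
E:=\{e\in U\mid e\otimes1\in\widetilde E\},\qquad F:=\{f\in U'\mid f\otimes1\in\widetilde F\}.
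\]
Then $\B E\subseteq F$, and $N\subseteq E^p$ by \eqref{eq:onto}. Let us check that $M(E^p)=F^q$. Given $y\in F^q$, we can write $y\otimes1=(M\otimes R)(z)$ with $z\in\widetilde E^{\,p}$. Thus $y\otimes1\in\im M\otimes R$, so $y=M(x)$ for some $x\in U^p$. Since $x\otimes1-z\in N\otimes R\subseteq\widetilde E^{\,p}$, we get $x\in E^p$.

It follows that
\[
q\,\varphi_s(E)\ge p\dim E-q\dim F=\dim N=q\,\varphi_s(E_s).
\]
So $\varphi_s$ attains its maximum on $E$, whence $E_s\subseteq E$ and $E_s\otimes R\subseteq\widetilde E$. This inclusion splits, since $E_s\otimes R$ is a direct summand of $U\otimes R$. Both modules are free of rank $\dim E_s$, so they are equal.
\end{proof}

We apply this to multiplication in $H$, read in two different ways.

\begin{lemma}\label{lem:costable}
Let $H$ be a weakly finite Hopf algebra over an infinite field, and let $V,W$ be finite-dimensional right coideals. Set $D:=VW$.
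\begin{enumerate}
\item[$(a)$] Let $\B\subseteq\Hom(V,D)$ consist of the maps $v\mapsto vw$, with $w\in W$. Then every $s$-destabilizing subspace of $\B$ is a right coideal.
\item[$(b)$] Let $\B\subseteq\Hom(D^*,W^*)$ consist of the maps $b_v$, with $v\in V$, where $b_v(f)(w):=f(vw)$. If an $s$-destabilizing subspace of $\B$ contains $\varepsilon|_D$, then it is the whole of $D^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ Set $\widetilde E:=\Theta(E_s\otimes H)$ and $\widetilde F:=\Theta(E_sW\otimes H)$. These are free direct summands of $V\otimes H$ and $D\otimes H$, of ranks $\dim E_s$ and $\dim E_sW$. Since $W$ is a right coideal, \eqref{eq:theta} gives $\widetilde E(w\otimes1)\subseteq\widetilde F$ for all $w\in W$. By Proposition \ref{pro:key}, $\Theta(E_s\otimes H)=E_s\otimes H$. In particular $\Delta(E_s)\subseteq E_s\otimes H$.

$(b)$ For a finite-dimensional right coideal $X$, identify the left $H$-modules $H\otimes X^*$ and $\Hom(X,H)$. The formula
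\[
\Theta'(\gamma)(x):=\gamma(x_1)x_2
\]
defines an automorphism of this module, whose inverse sends $\gamma$ to $x\mapsto\gamma(x_1)S(x_2)$. For $h\in H$, $f\in D^*$, $v\in V$ and $w\in W$ we have
\[
\Theta'(h\otimes f)(vw)=f(v_1w_1)\,hv_2w_2=\Theta'\bigl(hv_2\otimes b_{v_1}(f)\bigr)(w).
\]
Hence each $H\otimes b_v$ maps $\Theta'(H\otimes E_s)$ into $\Theta'(H\otimes\B E_s)$. Proposition \ref{pro:key}, with $R=H^{\mathrm{op}}$, gives $\Theta'(H\otimes E_s)=H\otimes E_s$.

If $\varepsilon|_D\in E_s$, then $H\otimes E_s$ contains $\Theta'(1\otimes\varepsilon|_D)$, which is the inclusion $D\to H$. Composing it with the elements of $H^*$, we find that $E_s=D^*$.
\end{proof}

\begin{lemma}\label{lem:product}
Let $H,V,W$ be as in Lemma \ref{lem:costable}, with $V\ne0$. Then $\dim VW\ge\dim W$.
\end{lemma}

\begin{proof}
Set $D:=VW$ and suppose that $\dim D<\dim W$. By Lemma \ref{lem:faithful}, $D\ne0$, so we can choose a rational number $s$ with
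\[
1<s<\dim W/\dim D.
\]
Take $\B$ as in Lemma \ref{lem:costable}$(b)$. The annihilator of $\B D^*$ in $W$ is $\{w\mid Vw=0\}$, which is zero by Lemma \ref{lem:faithful}. Thus $\varphi_s(D^*)=s\dim D-\dim W<0=\varphi_s(0)$, and so $E_s\ne D^*$.

By Lemma \ref{lem:costable}$(b)$, the line $L$ spanned by $\varepsilon|_D$ is not contained in $E_s$. On the other hand $b_v(\varepsilon|_D)=\varepsilon(v)\varepsilon|_W$, so that $\varphi_s(L)=s-1>0$. Now \eqref{eq:super} gives $\varphi_s(E_s+L)>\varphi_s(E_s)$, a contradiction.
\end{proof}

We come to the main result.

\begin{theorem}\label{thm:main}
Let $H$ be a weakly finite Hopf algebra over any field, and let $V,W$ be finite-dimensional right coideals of $H$. Then, for every subspace $E\subseteq V$,
\begin{equation}\label{eq:main}
\dim E\cdot\dim W\le\dim V\cdot\dim EW.
\end{equation}
In particular, for every nonzero $a\in H$,
\begin{equation}\label{eq:element}
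\dim W\le t_a\dim(aW).
\end{equation}
\end{theorem}

\begin{proof}
We may assume that $V$ and $W$ are nonzero. Passing to $\overline{\Bbbk}$ preserves weak finiteness and all the dimensions involved, so we may also assume that $\Bbbk$ is infinite.

Take $\B$ as in Lemma \ref{lem:costable}$(a)$ and $s:=\dim W/\dim V$. Then $E_s$ is a right coideal. If it is nonzero, Lemma \ref{lem:product} gives $\dim E_sW\ge\dim W$, whence
\[
\varphi_s(E_s)\le s\dim V-\dim W=0.
\]
If $E_s=0$, then $\varphi_s(E_s)=0$. In both cases $\varphi_s(E)\le0$ for every subspace $E\subseteq V$, and this is \eqref{eq:main}. To obtain \eqref{eq:element}, let $E=\Bbbk a$ and let $V$ be the right coideal generated by $a$.
\end{proof}

The case $W=H$ is the uncertainty principle.

\begin{corollary}\label{cor:UP}
Let $H$ be a finite-dimensional Hopf algebra over any field. Then $\dim H\le t_a\dim(aH)$ for every nonzero $a\in H$.
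\end{corollary}

The next consequence is obtained in \cite[Proposition 4.1]{ZZ} under the assumption of finite Goldie dimension. We deduce it from \eqref{eq:element} in the same way.

\begin{corollary}
In a weakly finite Hopf algebra $H$, every nonzero one-sided ideal has the same Gelfand--Kirillov dimension as $H$.
\end{corollary}

\begin{proof}
Every finite-dimensional subspace of $H$ lies in a finite-dimensional subcoalgebra $X$ containing $1$. For $a\ne0$ we have $\dim X^n\le t_a\dim(aX^n)$ for all $n$. Hence $\GK(aH)\ge\GK H$, and the reverse inequality is clear. This settles right ideals. For left ideals, use $H^{\mathrm{op,cop}}$.
\end{proof}

\begin{remark}\label{rem:counter}
The inequality \eqref{eq:element} fails for some Hopf algebras that are not weakly finite. Let $\Bbbk=\mathbb{C}$. For invertible matrices $E,F$ of sizes $m,n\geq2$, let $B(E,F)$ be the algebra generated by the entries of an $m\times n$ matrix $x=x^{E,F}$, subject to
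\[
F^{-1}x^tEx=I_n,\qquad xF^{-1}x^tE=I_m.
\]
These algebras form a cogroupoid, with $\Delta(x^{E,F}_{ij})=\sum_lx^{E,G}_{il}\otimes x^{G,F}_{lj}$. Moreover $B(E,F)\ne0$ when $\operatorname{tr}(E^{-1}E^t)=\operatorname{tr}(F^{-1}F^t)$, see \cite{Bi03,Bi14}. Choose
\[
E=\begin{pmatrix}0&1\\-q^{-1}&0\end{pmatrix}\ \text{ with }-q-q^{-1}=5,\qquad F=I_5,
\]
and let $\sigma$ exchange $E$ and $F$. For $i\in\mathbb{Z}/2$, set $H_i:=B(E,\sigma^iE)\otimes B(F,\sigma^iF)$. The maps
\[
B(G,\sigma^{i+j}G)\to B(G,\sigma^iG)\otimes B(\sigma^iG,\sigma^{i+j}G),\qquad G\in\{E,F\},
\]
combine into maps $H_{i+j}\to H_i\otimes H_j$. With the counits and antipodes of the cogroupoid, they define a Hopf $\mathbb{Z}/2$-coalgebra in the sense of \cite{Vi}. Thus $H:=H_0\times H_1$ is a Hopf algebra. The unit $e_0$ of $H_0$ satisfies $\Delta(e_0)=e_0\otimes e_0+e_1\otimes e_1$, where $e_1=1-e_0$, so $t_{e_0}=2$.

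The first rows of $x^{E,E}$ and $x^{E,F}$ together span a right coideal $W$ of $H$, and $\dim e_0W\le2$. The first row of $x^{E,F}$ is nonzero, since this matrix is invertible. It spans a quotient of the fundamental $B(F,F)$-comodule $\mathbb{C}^5$. That comodule is simple, because $B(F,F)$ maps onto the coordinate ring of $O_5(\mathbb{C})$. Therefore $\dim W\ge5>t_{e_0}\dim(e_0W)$.
\end{remark}

\section{The case of equality}

In this section $H$ is finite-dimensional, of dimension $n$. We determine, in Theorem \ref{thm:equality}, the elements for which Corollary \ref{cor:UP} is an equality.

Let $V$ be a nonzero right coideal, and set $t:=\dim V$ and $r:=n/t$. For a subspace $X\subseteq V^m$, denote by $XH$ the right submodule of $H^m$ that it generates. Let $\theta:H^m\to H^{m'}$ be given by a matrix of scalars. Then
\begin{equation}\label{eq:filter}
\dim XH\ge\dim(X\cap\ker\theta)H+\dim\theta(X)H.
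\end{equation}
Using \eqref{eq:main} with $W=H$, and \eqref{eq:filter} for a coordinate projection, we obtain by induction on $m$ that
\begin{equation}\label{eq:semistable}
\dim XH\ge r\dim X.
\end{equation}

\begin{definition}
A subspace $X\subseteq V^m$ is \emph{tight} if equality holds in \eqref{eq:semistable}.
\end{definition}

\begin{lemma}\label{lem:tight}
There is a subalgebra $\A\subseteq\End(V)$ such that, for every $m$, the tight subspaces of $V^m$ are exactly its $\A$-submodules. The commutant $\End_\A(V)$ is isomorphic, through left multiplication, to
\[
B:=\{c\in H\mid cV\subseteq V\},
\]
and $B$ is a right coideal subalgebra of $H$.
\end{lemma}

\begin{proof}
The space $V^m$ is tight, as $VH=H$, and direct sums of tight subspaces are tight. By \eqref{eq:semistable} and \eqref{eq:super}, sums and intersections of tight subspaces are tight. By \eqref{eq:semistable} and \eqref{eq:filter}, so is the image of a tight subspace under a scalar matrix $\theta:V^m\to V^{m'}$. The same holds for the preimage of a tight subspace $X$, which is a projection of the intersection of $V^m\oplus X$ with the graph of $\theta$.

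Choose a basis $v^1,\dots,v^t$ of $V$ and identify $\End(V)$ with $V^t$ through $\alpha\mapsto(\alpha(v^i))_i$. Let $\A$ be the smallest tight subspace of $\End(V)$ containing $\id_V$. For $x\in V^m$, the map $\theta_x:\End(V)\to V^m$, $\alpha\mapsto\alpha x$, is given by a scalar matrix. Hence $\A x$ is tight. If $X$ is tight and contains $x$, then $\theta_x^{-1}(X)$ is tight and contains $\id_V$, so $\A x\subseteq X$. Thus a subspace is tight if and only if it is stable under $\A$. In particular $\A\A\subseteq\A$.

A map $\beta\in\End(V)$ commutes with $\A$ if and only if its graph $\Gamma\subseteq V^2$ is tight, that is, $\dim\Gamma H=n$. The first projection $\Gamma H\to H$ is onto. So this happens if and only if $\Gamma H$ is the graph of a right $H$-linear map $H\to H$, that is, $\beta$ is left multiplication by some $c\in B$. The element $c$ is unique because $VH=H$.

Finally, for $c\in B$ and $v\in V$ we have
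\[
c_1v\otimes c_2=\Delta(cv_1)\bigl(1\otimes S(v_2)\bigr)\in V\otimes H.
\]
Hence $\Delta(B)\subseteq B\otimes H$.
\end{proof}

\begin{theorem}\label{thm:equality}
Let $H$ be a finite-dimensional Hopf algebra over any field and let $0\ne a\in H$. The following conditions are equivalent.
\begin{enumerate}
\item[$(i)$] $t_a\dim(aH)=\dim H$.
\item[$(ii)$] There is a right coideal subalgebra $B$ of $H$ with $\dim B=t_a$ and $Ba=\Bbbk a$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(ii)\Rightarrow(i)$ The left ideal $Ha$ is a quotient of $H\otimes_B\Bbbk a$, which has dimension $n/t_a$ by Theorem \ref{thm:Sk}$(b)$. Since $H$ is a Frobenius algebra \cite{LS}, $\dim aH=\dim Ha\le n/t_a$. Corollary \ref{cor:UP} gives the reverse inequality.

$(i)\Rightarrow(ii)$ Let $V$ be the right coideal generated by $a$, so that $t=t_a$, and take $\A$ and $B$ as in Lemma \ref{lem:tight}. By hypothesis $\Bbbk a$ is tight. So there is a character $\chi$ of $\A$ with $\alpha(a)=\chi(\alpha)a$. We first realize $\A$ as a left coideal subalgebra of $H$.

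The restriction of $\Theta$ to $V\otimes H$ is given by an invertible element $u\in\End(V)\otimes H$, which satisfies
\[
(\id\otimes\Delta)(u)=u_{12}u_{13},\qquad u(a\otimes1)=\Delta(a).
\]
Let $X\subseteq V^m$ be tight, and regard $u(X\otimes H)\subseteq V^m\otimes H$ as a subspace of $V^{mn}$. By \eqref{eq:theta}, the submodule it generates is contained in $\Theta(XH\otimes H)$, which has dimension $nr\dim X$. Hence $u(X\otimes H)$ is tight, so it is stable under $\A\otimes1$. For $X=\A\subseteq\End(V)$ this gives
\[
\delta(\alpha):=u^{-1}(\alpha\otimes1)u\in\A\otimes H,\qquad\text{for all }\alpha\in\A.
\]
Define the algebra map $j:=(\chi\otimes\id)\circ\delta:\A\to H$, and set $A:=j(\A)$. If $\delta(\alpha)=\sum_i\alpha^i\otimes h^i$, then
\[
(\id\otimes\Delta)\delta(\alpha)=u_{13}^{-1}\,\delta(\alpha)_{12}\,u_{13}=\sum_i\delta(\alpha^i)_{13}\,(1\otimes h^i\otimes1).
\]
Applying $\chi$ to the first factor, we get $\Delta j(\alpha)=\sum_ih^i\otimes j(\alpha^i)$. Thus $A$ is a left coideal subalgebra.

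Evaluating $(\alpha\otimes1)u=u\,\delta(\alpha)$ at $a\otimes1$, we find
\begin{equation}\label{eq:transfer}
\alpha(a_1)\otimes a_2=a_1\otimes a_2\,j(\alpha).
\end{equation}
The left tensorands of $\Delta(a)$ span $V$, so $j$ is injective. For the same reason, $f\mapsto f(a_1)a_2$ is a bijection from $V^*$ onto a left coideal $L$ of $H$. By \eqref{eq:transfer}, it carries the right action of $\A$ on $V^*$ to right multiplication by $A$ on $L$. By Theorem \ref{thm:Sk}$(b)$ for left coideals, $V^*$ is therefore a free $\A$-module, say of rank $l$. Consequently
\[
t=l\dim\A,\qquad\dim B=\dim\End_\A(V)=l^2\dim\A.
\]
On the other hand $V$ is a nonzero free $B$-module, again by Theorem \ref{thm:Sk}$(b)$, so $\dim B\le t$. Hence $l=1$ and $\dim B=t$.

The $\chi$-eigenspace of $\A$ in $V$ is dual to $V^*/V^*\ker\chi\cong\A/\ker\chi$. It is thus one-dimensional, equal to $\Bbbk a$. Since $B$ commutes with $\A$, we conclude that $Ba=\Bbbk a$.
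\end{proof}

\begin{example}
Let $\Lambda$ be a nonzero left integral of a Hopf subalgebra $K\subseteq H$. Then $t_\Lambda=\dim K$ and $K\Lambda=\Bbbk\Lambda$, so $\Lambda$ gives equality in Corollary \ref{cor:UP}.

For $H=\Bbbk G$, the number $t_a$ is the size of the support of $a$, and the right coideal subalgebras are the group algebras of the subgroups. Hence, in every characteristic, equality holds precisely for the nonzero multiples of the elements
\[
\sum_{x\in K}\chi(x)\,xg,
\]
where $K$ is a subgroup, $g\in G$, and $\chi:K\to\Bbbk^\times$ is a homomorphism.
\end{example}

\section{Finite tensor categories}

We now prove the categorical counterpart of Corollary \ref{cor:UP}, namely Theorem \ref{thm:cat}. Here $\Bbbk$ is algebraically closed, and $\mathcal{C}$ is a finite tensor category, which we take to be strict. We write $d$ for the Frobenius--Perron dimension and follow the conventions of \cite{EGNO}.

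Recall that $\otimes$ is exact in each variable, and that the tensor product of a projective object with any object is projective. Let $L_i$ be the simple objects, with projective covers $P_i$. By \cite[Proposition 6.1.11]{EGNO}, for every object $Y$,
\[
\sum_id(L_i)[Y\otimes P_i]=d(Y)\sum_id(L_i)[P_i]
\]
in the real Grothendieck group of projective objects. This has the following immediate consequence.

\begin{remark}\label{rem:PF}
Let $\psi$ be a real function on the isomorphism classes of projective objects, additive on direct sums. If $\psi(Y\otimes P)\ge d(Y)\psi(P)$ for all projective $P$, then equality holds for all projective $P$.
\end{remark}

Fix a morphism $h:Z\otimes B\to D$ and a real number $s>0$. For an object $X$ and a subobject $E\subseteq X\otimes Z$, set
\[
E\cdot B:=(X\otimes h)(E\otimes B)\subseteq X\otimes D,\qquad\varphi_X(E):=s\,d(E)-d(E\cdot B).
\]
The function $\varphi_X$ takes finitely many values and satisfies the analogue of \eqref{eq:super}. By exactness,
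\begin{equation}\label{eq:mult}
\varphi_{Y\otimes X}(Y\otimes E)=d(Y)\varphi_X(E).
\end{equation}
The next statement takes the place of Lemma \ref{lem:costable}.

\begin{proposition}\label{pro:cat}
There is a subobject $Z_0\subseteq Z$ such that, for every object $X$, the function $\varphi_X$ attains its maximum on $X\otimes Z_0$.
\end{proposition}

\begin{proof}
Let $m(X)$ be the maximum of $\varphi_X$, and let $T(X)\subseteq X\otimes Z$ be the largest subobject on which it is attained.

Suppose that $X=X'\oplus X''$. For $E\subseteq X\otimes Z$, let $E':=E\cap(X'\otimes Z)$ and let $E''$ be the image of $E$ in $X''\otimes Z$. As in \eqref{eq:filter}, we have $\varphi_X(E)\le\varphi_{X'}(E')+\varphi_{X''}(E'')$, with equality if $E=E'\oplus E''$. It follows that
\[
m(X)=m(X')+m(X''),\qquad T(X)=T(X')\oplus T(X'').
\]
The subobject $T(X)$ is invariant under the automorphisms of $X$. Using the automorphism $\left(\begin{smallmatrix}1&0\\ \xi&1\end{smallmatrix}\right)$, we deduce that
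\begin{equation}\label{eq:functorial}
(\xi\otimes Z)\bigl(T(X')\bigr)\subseteq T(X''),\qquad\text{for every }\xi:X'\to X''.
\end{equation}

By \eqref{eq:mult}, $m(Y\otimes X)\ge d(Y)m(X)$. By Remark \ref{rem:PF}, equality holds when $X=P$ is projective. Hence $Y\otimes T(P)\subseteq T(Y\otimes P)$. A second application of Remark \ref{rem:PF}, to the function $P\mapsto d(T(P))$, yields
\[
T(Y\otimes P)=Y\otimes T(P).
\]

Now choose an epimorphism $\epsilon:P\to\mathbf{1}$ with $P$ projective, and set $Z_0:=(\epsilon\otimes Z)(T(P))$. For any projective $Q$, the epimorphism $Q\otimes\epsilon$ splits. Applying \eqref{eq:functorial} to it and to a section, we get
\[
T(Q)=(Q\otimes\epsilon\otimes Z)\bigl(T(Q\otimes P)\bigr)=Q\otimes Z_0.
\]
For arbitrary $X$ we may take $Q=P\otimes X$. This gives
\[
d(P)\,m(X)\le m(P\otimes X)=\varphi_{P\otimes X}(P\otimes X\otimes Z_0)=d(P)\,\varphi_X(X\otimes Z_0),
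\]
as required.
\end{proof}

The role of the Fourier transform is played by the bijection
\[
\Hom_{\mathcal C}(A\otimes B,C\otimes D)\cong\Hom_{\mathcal C}(C^*\otimes A,D\otimes B^*),\qquad f\mapsto\widehat f,
\]
given by the duality adjunctions \cite[Proposition 2.10.8]{EGNO}.

\begin{theorem}\label{thm:cat}
Let $\mathcal{C}$ be a finite tensor category over an algebraically closed field. Let $f:A\otimes B\to C\otimes D$ be a nonzero morphism, with $A$ and $D$ simple. Then
\[
d(\im f)\,d(\im\widehat f\,)\ge d(A)\,d(D).
\]
\end{theorem}

\begin{proof}
Set $Z:=\im\widehat f$. The epimorphism $C^*\otimes A\to Z$ and the inclusion $Z\to D\otimes B^*$ correspond, by adjunction, to nonzero morphisms
\[
g:A\to C\otimes Z,\qquad h:Z\otimes B\to D,
\]
and $f=(C\otimes h)\circ(g\otimes B)$. Since $A$ and $D$ are simple, $g$ is a monomorphism and $h$ is an epimorphism.

Suppose that the inequality fails. Choose $s$ with
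\[
d(\im f)/d(A)<s<d(D)/d(Z),
\]
and let $Z_0$ be as in Proposition \ref{pro:cat}. Then $\varphi_{\mathbf 1}(Z)=s\,d(Z)-d(D)<0$, so $Z_0\ne Z$. As $C^*\otimes A\to Z$ is an epimorphism, $g$ does not factor through $C\otimes Z_0$. By the simplicity of $A$, we get $g(A)\cap(C\otimes Z_0)=0$.

On the other hand $g(A)\cdot B=\im f$, so that $\varphi_C(g(A))=s\,d(A)-d(\im f)>0$. The analogue of \eqref{eq:super} now gives
\[
\varphi_C\bigl(g(A)+C\otimes Z_0\bigr)>\varphi_C(C\otimes Z_0),
\]
which contradicts Proposition \ref{pro:cat}.
\end{proof}

\begin{example}
Let $X$ be a simple object and let $f$ be a nonzero endomorphism of $X\otimes X^*$. Theorem \ref{thm:cat} gives
\[
d(\im f)\,d(\im\widehat f\,)\ge d(X)^2.
\]
Equality holds for $f=\id$, since then $\im\widehat f\cong\mathbf{1}$. For a unitary fusion category this is the Donoho--Stark inequality of \cite{JLW} for the planar algebra generated by $X$. The proof above applies equally to non-unitary fusion categories, in any characteristic, and to the comodules over any finite-dimensional dual quasi-Hopf algebra.
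\end{example}

\begin{thebibliography}{EGNO}
\bibitem[Ko]{Ko} M. Koppinen, uncertainty inequalities for finite-dimensional Hopf algebras; reference [16] of \cite{ZZ}, quoted here from Section 1 of that paper.
\end{thebibliography}

\end{document}
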